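\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\U}{{\rm U}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\id}{{\rm id}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\coh}{\mathbf{Coh}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\kb}{\mathcal B}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kk}{\mathcal K}
\newcommand{\ko}{\mathcal O}
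\newcommand{\kp}{\mathcal P}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gY}{\mathfrak Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Sm}{\mathfrak S_m}
\newcommand{\wA}{\widetilde A}
\newcommand{\wB}{\widetilde B}
\newcommand{\wH}{\widetilde H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Derived categories and flat orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the twisted Fourier--Mukai partners of the quotient stack of an abelian variety by a finite group, under a condition on the holonomy which holds for symplectic actions without symplectic reflections and for Kummer-type quotients built from an abelian variety of dimension at least three. Every partner is again such a quotient, by the same group, and the two twisted abelian varieties are equivariantly derived equivalent. Exact criteria for symmetric quotient stacks and generalized Kummer stacks follow.
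\end{abstract}

\maketitle

\section{Introduction}

A \emph{flat orbifold} is a quotient stack $\kx=[A/G]$, where $A$ is a complex abelian variety and $G$ is a finite group of automorphisms of the variety $A$ containing no non-trivial translation. The representation of $G$ on $T:=H^0(A,T_A)$ is its \emph{holonomy}. Examples are the hyperelliptic varieties, the Kummer stack $\kk(A):=[A/\pm1]$, the symmetric quotient $[A^m/\Sm]$ and the generalized Kummer stack $\kk_m(A):=[N_m(A)/\Sm]$, where $N_m(A)$ is the kernel of the sum $A^m\to A$.

For trivial $G$, Orlov \cite{Or} and Polishchuk \cite{Po} proved that $\Db(A)\cong\Db(B)$ if and only if the set $\U(A,B)$ of isometric isomorphisms $A\times\widehat A\to B\times\widehat B$ is non-empty. The twisted version is in \cite{LLT}. For arbitrary $G$, Ploog \cite{Pl} showed that
\begin{itemize}
\item[(A)] \emph{a $G$-equivariant equivalence $\Db(A)\cong\Db(B)$ induces an equivalence $\Db([A/G])\cong\Db([B/G])$.}
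\end{itemize}
From this Stellari \cite{St} deduced that derived equivalent abelian varieties have derived equivalent Kummer stacks. In the other direction he obtained an isomorphism of rational Hodge structures. Magni \cite{Ma} and Yang \cite{Ya} applied (A) to generalized Kummer varieties. To turn these constructions into a classification one needs the converse:
\begin{itemize}
\item[(B)] \emph{every Fourier--Mukai partner of $[A/G]$ is obtained as in {\rm (A)}.}
\end{itemize}
If $A\to\kx$ is the canonical cover, the Serre functor detects it and equivalences lift (\cite{BM,KS}). In general there is no evident way to find $A$ from $\Db(\kx)$. Indeed (B) fails for Kummer surfaces, by the McKay correspondence \cite{BKR}.

We prove (B) for a large class of groups, allowing Brauer classes and making no flatness assumption on the partner. Call the holonomy \emph{admissible} if
\begin{itemize}
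\item[(a)] $T\cong T^\vee$ as representations of $G$;
\item[(b)] the $G$-invariant forms in $\bigwedge^2T^\vee$ have no common kernel;
\item[(c)] $g-1$ has rank at least $3$ on $T$, for every $g\neq1$.
\end{itemize}
This holds when $G$ preserves a symplectic form and contains no symplectic reflection. It also holds for $[A_0\otimes Q/G]$, where $\dim A_0\geq3$ and $Q$ is any faithful integral representation of any finite group $G$. By an \emph{orbifold} we mean a connected smooth proper Deligne--Mumford stack over $\CC$ with projective coarse space and trivial generic stabilizer.

\begin{thm}\label{thm:main}
Let $\kx=[A/G]$ be a flat orbifold with admissible holonomy and let $\alpha\in\Br(\kx)$. For any orbifold $\ky$ and any $\beta\in\Br(\ky)$ the following are equivalent:
\begin{itemize}
\item[(i)] there is a Fourier--Mukai equivalence $\Db(\kx,\alpha)\cong\Db(\ky,\beta)$;
\item[(ii)] $\ky$ is a flat orbifold $[B/G]$, for the same group $G$, and there is a $G$-equivariant equivalence $\Db(A,\alpha)\cong\Db(B,\beta)$.
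\end{itemize}
In {\rm (ii)} one can arrange that some isogeny $A\to B$ commutes with the linear parts of the two actions.
\end{thm}

The classification is thus reduced to that of abelian varieties. For the standard examples we obtain:

\begin{thm}\label{thm:kummer}
Let $A$ and $B$ be abelian varieties, with $\dim A\geq3$.
\begin{itemize}
\item[(i)] If $\Db(\kk(A),\alpha)\cong\Db(\kk(B),\beta)$, then $\Db(A,\alpha)\cong\Db(B,\beta)$.
\item[(ii)] For $m\geq2$, $\Db([A^m/\Sm])\cong\Db([B^m/\Sm])$ if and only if $\Db(A)\cong\Db(B)$.
\item[(iii)] For $m\geq3$, $\Db(\kk_m(A))\cong\Db(\kk_m(B))$ if and only if there is $f\in\U(A,B)$ whose component $\widehat A\to B$ is divisible by $m$.
\end{itemize}
\end{thm}

Theorem \ref{thm:main} is proved in two steps. In Section \ref{sec:point} we show that a point of $\ky$ has, on $\kx$, the Chern character of a semihomogeneous sheaf. A partial Fourier transform then reduces us to equivalences preserving the class of a point. In Section \ref{sec:rigid} we deform the kernel of such an equivalence along a formal gerbe, and extract a birational map from its general fibre. Theorem \ref{thm:kummer} and the finiteness of the set of untwisted partners are proved in Section \ref{subsec:appl}.

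Several ideas are borrowed. The spinor description of the cohomology of abelian varieties is that of \cite{GLO}. The Lie algebra generated by $\HH^2$ was used by Taelman \cite{Ta} for symplectic varieties, and Abuaf \cite{Ab} combined it with the Hodge--Riemann relations to prove the derived invariance of their homological motives. These works determine the cohomology of a partner, whereas we have to determine the partner itself. Passing to the general fibre of a formal deformation is the method of Huybrechts, Macr\`i and Stellari \cite{HMS}. Lemma \ref{lem:deform} is a variant of the semiregularity theorems of \cite{BF,Pr}, with a Chern--Weil proof in the spirit of \cite{BLM}.

\section{Derived categories of flat orbifolds}\label{sec:prelim}

This section fixes notation and describes how autoequivalences act on cohomology. Throughout, $\kx=[A/G]$ has dimension $n$ and admissible holonomy. All equivalences are assumed to be of Fourier--Mukai type, which is automatic in the untwisted case (\cite{Ka,Pe}).

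\subsection{Twisted sheaves and equivariant sheaves}\label{subsec:twisted}
The Brauer group is the group of classes of Azumaya algebras, and pull-backs of a Brauer class are denoted by the same letter. We represent $\beta\in\Br(\ky)$ by a $\mu_r$-gerbe $\gY\to\ky$, so that twisted sheaves are sheaves of weight one on $\gY$. There is a twisted vector bundle and $\ky$ has the resolution property (\cite[Thm.~1.2]{To}). Hence every object of $\Db(\ky,\beta)$ is a bounded complex of twisted vector bundles. Atiyah classes and Chern characters are taken on $\gY$. This stack has the same differential forms and rational cohomology as $\ky$, and the Hodge decomposition holds for it. A point $y\in\ky$ is \emph{ordinary} if its stabilizer is trivial, and then $\ko_y$ is the twisted skyscraper sheaf.

Let $\gX\to\kx$ represent $\alpha$. Multiplication by $r$ on $A$ kills $H^2(A,\mu_r)$, so $\gX$ has a finite \'etale cover by an abelian variety. Taking a Galois closure we write
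\[
\gX=[\wA/\Gamma].
\]
Here $\wA$ is an abelian variety and $\Gamma$ is a finite group, whose central subgroup $\mu_r$ is the kernel of the action. The linear part is a surjection $\Gamma\to G$, whose kernel $K$ acts by translations with quotient $A$. Twisted sheaves on $\kx$ (resp.\ on $A$) are the $\Gamma$-equivariant (resp.\ $K$-equivariant) sheaves on $\wA$ on which $\mu_r$ has weight one. We identify the rational cohomology of $\wA$ with that of $A$.

An equivalence $\Db(A,\alpha)\cong\Db(B,\beta)$ is \emph{$G$-equivariant} if its kernel descends to an $(\alpha^{-1}\boxtimes\beta)$-twisted complex on $[(A\times B)/G]$. It then induces an equivalence between the categories of equivariant objects, which are the twisted derived categories of the quotients (\cite{Pl}, \cite[Sect.~3]{BO}).

\subsection{Spinors and orbifold cohomology}\label{subsec:spinors}
Let $\Lambda:=H_1(A,\RR)\oplus H^1(A,\RR)$, with its split quadratic form. Contraction and cup product make $H^*(A,\CC)$ its spinor module. The complex structure of $A$ gives an element $J\in\mathfrak{so}(\Lambda)$, whose eigenspaces are $V:=T\oplus H^{0,1}(A)$ and $\overline V$. Identifying $\mathfrak{so}(\Lambda_\CC)$ with $\bigwedge^2\Lambda_\CC$, we get a reductive Lie algebra
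\[
\fs:=\mathfrak{so}(\Lambda_\CC)^G=\fp\oplus\fs_0\oplus\overline\fp,\qquad \fp:=\big({\textstyle\bigwedge^2}V\big)^G,
\]
graded by the eigenvalues of $\ad J$.

A Lagrangian $L\subset\Lambda$ is determined by its projection $Z\subset H_1(A,\RR)$ and a $2$-form $\delta$ on $Z$. The spinors killed by $L$ form a line, spanned by
\begin{equation}\label{eqn:spinor}
s_L=[Z]\cdot e^{\delta},
\end{equation}
where $[Z]$ generates the top exterior power of the annihilator of $Z$. Call $L$ \emph{invariant} if it is stable under $G$ and $J$. Then $Z$ is a $G$-stable complex subspace and $\delta$ is $G$-invariant of type $(1,1)$. Hence $s_L$ is a $G$-invariant sum of $(p,p)$-classes. If moreover the line $\CC s_L$ is rational, then so is $L$. In that case $Z$ is tangent to an abelian subvariety, also denoted by $Z$, and $\delta\in{\rm NS}(Z)\otimes\QQ$.

The even twisted orbifold cohomology of $(\kx,\alpha)$ is
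\[
\wH:=\Big\{(x_\gamma)\in\Big(\bigoplus_{\gamma\in\Gamma}H^{2*}(\wA^\gamma,\CC)\Big)^\Gamma:\ x_{\zeta\gamma}=\zeta x_\gamma\text{ for all }\zeta\in\mu_r\Big\}.
\]
The elements $\gamma\in\mu_r$ contribute the \emph{untwisted summand} $H^{2*}(A,\CC)^G$. Each component of $\wA^\gamma$ is a torus whose cohomology is the spinor module of $\Lambda^\gamma$. Thus $\fs$ acts on $\wH$, by restriction to the various $\Lambda^\gamma$. The kernel of $J$ is the space $\wH_0$ of sums of $(p,p)$-classes.

The Chern character $\ch(\kf)\in\wH_0$ of an object $\kf$ has components $\ch_\gamma(\kf)=\sum_\lambda\lambda\ch(\kf_\lambda)$, where $\kf_\lambda$ is the $\lambda$-eigensummand of the derived restriction of $\kf$ to $\wA^\gamma$. Put $d_\gamma:=\det(1-\gamma\,|\,T/T^\gamma)$. By (a), $d_\gamma$ is real and positive. For an even class $x$ put $x^\dagger:=\sum_k(-1)^k\overline{x_{2k}}$, and define the non-degenerate sesquilinear form
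\[
\chi(x,y):=\frac1{|\Gamma|}\sum_\gamma\frac1{d_\gamma}\int_{\wA^\gamma}x_\gamma^\dagger\, y_\gamma .
\]
An endofunctor $\Theta$ of $\Db(\kx,\alpha)$ with kernel $\kp$ acts on $\wH$ by
\[
\Theta^H(x)_{\gamma'}:=\frac1{|\Gamma|}\sum_\gamma\frac1{d_\gamma}\int_{\wA^\gamma}x_\gamma\ch_{(\gamma,\gamma')}(\kp).
\]
By the Lefschetz--Riemann--Roch theorem \cite{BFQ}, $\chi$ computes the Euler form, and $\Theta\mapsto\Theta^H$ is compatible with the identity, composition and $\ch$ (compare \cite{Pop}). Clearly $\Theta^H$ commutes with $J$. Finally, $\ch(\kp^\vee)=\ch(\kp)^\dagger$, and $\omega_\kx[n]$ has $\gamma$-component $(-1)^{\dim T^\gamma}$. So the right adjoint of $\Theta$ acts as the $\chi$-adjoint of $\Theta^H$. In particular autoequivalences preserve $\chi$.

\subsection{Hochschild cohomology}\label{subsec:HH}
Hochschild cohomology is the Ext-algebra of the kernel $\ko_\Delta$ of the identity. Recall that $\HH^*(\wA)=\bigwedge^*V$. If $\ke$ is a complex on the product of a smooth stack with $\wA$, an element $\xi\in\bigwedge^*V$ defines $\xi_\ke\in\Ext^*(\ke,\ke)$. Here $H^{0,1}$ acts by multiplication and $T$ by contraction with the Atiyah class, which we normalize so that $\ch(\ke)=\tr\exp(\at(\ke))$. The \emph{semiregularity map} of \cite{BF} is
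\[
\sr:\Ext^2(\ke,\ke)\longrightarrow\bigoplus_pH^{p+2}(\Omega^p),\qquad o\longmapsto\tr\big(o\cdot\exp(\at(\ke))\big).
\]
Since contraction is a derivation and the Atiyah class is central,
\begin{equation}\label{eqn:sr}
\sr(\xi_\ke)=\xi\cdot\ch(\ke)\qquad\text{for }\xi\in{\textstyle\bigwedge^2}V.
\end{equation}

\begin{lem}\label{lem:HH}
{\rm (i)} $\HH^2(\kx,\alpha)=\fp$. Hence, if $\ke$ is the kernel of an equivalence with target $\Db(\kx,\alpha)$, then $\xi\mapsto\xi_\ke$ is an isomorphism $\fp\cong\Ext^2(\ke,\ke)$.

{\rm (ii)} If $\Theta$ is an autoequivalence and $\Theta_*$ is its action on $\HH^2$, then $\Theta^H\circ\xi=(\Theta_*\xi)\circ\Theta^H$ for all $\xi\in\fp$.
\end{lem}

\begin{proof}
(i) On $\wA\times\wA$ the kernel of the identity is the sum of the structure sheaves $\ko_\gamma$ of the graphs of the elements $\gamma\in\Gamma/\mu_r$. So $\HH^2(\kx,\alpha)$ is the $\Gamma$-invariant part of $\bigoplus_\gamma\Ext^2(\ko_1,\ko_\gamma)$. For $\gamma\neq1$ the fixed locus is empty or, by (c), of codimension at least $3$. The local Ext sheaves then vanish in degrees $\leq2$, and only $\gamma=1$ contributes.

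(ii) Let $\kp$ be the kernel of $\Theta$ and $\xi':=\Theta_*\xi$. By definition, the action of $\xi'$ on $\kp$ through the target equals that of $\xi$ through the source. The latter is the action of $\xi^t$ on the first factor of $\wA\times\wA$, where $t$ is $-1$ on $T$ and $1$ on $H^{0,1}$. We restrict this equality to the fixed locus of $g=(\gamma,\gamma')$ and apply $\tr(g\cdot(-)\cdot\exp(\at))$.

Let $v_1,v_2\in V$ be eigenvectors for $g$, acting on one of the factors. They anticommute, and they commute with the Atiyah class. Moving $v_i$ once around the trace $\tr(g\,v_1v_2\exp(\at))$ multiplies it by the eigenvalue of $v_i$. So this trace vanishes unless both vectors are fixed, and in that case it equals $v_1v_2\cdot\ch_g(\kp)$, as in \eqref{eqn:sr}. Therefore $(\xi^t\otimes1)\ch(\kp)=(1\otimes\xi')\ch(\kp)$. On even classes $\xi^t$ is the transpose of $\xi$ for the Poincar\'e pairing, and the claim follows.
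\end{proof}

Condition (b) enters through the following remark.

\begin{lem}\label{lem:faithful}
Let $U\subset H^{2*}(A,\CC)$ be a subspace containing the point class $\pt$ and a class $u$ of non-zero rank. Assume that $U$ is stable under multiplication by $H^{2,0}(A)^G$. Then no non-zero $\xi\in\fp$ annihilates $U$.
\end{lem}

\begin{proof}
Suppose $\xi U=0$ and write $\xi=\eta+\kappa+\pi$, with $\eta\in H^{0,2}$, $\kappa\in T\otimes H^{0,1}$ and $\pi\in\bigwedge^2T$. From $\xi\cdot\pt=0$ we get $\pi=0$. As $\kappa$ is a derivation, $0=\xi(\sigma u)-\sigma\xi(u)=\kappa(\sigma)u$ for all $\sigma\in H^{2,0}(A)^G$. Since $u$ is invertible, $\kappa(\sigma)=0$, and (b) gives $\kappa=0$. Then $\eta u=0$, so $\eta=0$.
\end{proof}

\section{The class of a point}\label{sec:point}

From now on $\Phi:\Db(\ky,\beta)\to\Db(\kx,\alpha)$ is an equivalence with kernel $\ke$. By (a), $\omega_\kx^2$ is trivial. Comparing Serre functors on a twisted vector bundle, we see that $\dim\ky=n$ and that $\omega_\ky$ is torsion. For an ordinary point $y$ put $\kf_y:=\Phi(\ko_y)$. The class $\ch(\kf_y)\in\wH$ does not depend on $y$. In this section we compute it and then move it to the class of a point.

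\subsection{A semisimple Lie algebra}
Put $\fg:=\fp\oplus[\fp,\overline\fp]\oplus\overline\fp$. Fix a $G$-invariant K\"ahler class $\omega$ on $A$. Its Lefschetz operators $e_\omega$ and $f_\omega$ belong to $\fs$, and act on each $H^{2*}(\wA^\gamma)$ as the Lefschetz operators of the restriction of $\omega$.

\begin{lem}\label{lem:lie}
The Lie algebra $\fg$ is semisimple, acts faithfully on $\wH$ and contains $e_\omega$ and $f_\omega$. It is normalized by $\Theta^H$, for every autoequivalence $\Theta$.
\end{lem}

\begin{proof}
The grading shows that $\fg$ is an ideal of $\fs$ contained in $[\fs,\fs]$, so it is semisimple. The kernel of its action is a graded ideal, and by Lemma \ref{lem:faithful} it meets $\fp$ and $\overline\fp$ trivially. Hence it commutes with both, and is zero.

By (b), a basis $\sigma_i$ of $H^{2,0}(A)^G$ defines an equivariant surjection $\bigoplus_iT\to T^\vee$. Tensoring with $H^{0,1}$ and taking invariants, we find $\kappa_i\in(T\otimes H^{0,1})^G\subset\fp$ with $\omega=\sum\kappa_i(\sigma_i)$. Thus $e_\omega=\sum[\kappa_i,\sigma_i]\in\fg$. As $\fg$ is an ideal, it contains the whole $\mathfrak{sl}_2$-triple.

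By Lemma \ref{lem:HH}, $\Theta^H$ normalizes $\fp$. The pairing of spinors is invariant, so the $\chi$-adjoint of $\xi\in\fs$ is $-\overline\xi$. Since $\Theta^H$ preserves $\chi$, it normalizes $\overline\fp$ too.
\end{proof}

\begin{lem}\label{lem:positive}
Let $N$ be a nilpotent endomorphism of $\wH$ which normalizes $\fg$, commutes with $J$ and is skew for $\chi$. Then there is a real nilpotent $N_1\in\fg$, commuting with $J$, such that $\ad N=\ad N_1$ on $\fg$ and $N=N_1$ on $\wH_0$.
\end{lem}

\begin{proof}
Derivations of $\fg$ are inner, so there is a unique decomposition $N=N_1+N_2$ with $N_1\in\fg$ and $[N_2,\fg]=0$. By uniqueness both summands commute with $J$ and are skew. In particular $N_1$ is real. It is ad-nilpotent, hence nilpotent in every representation of $\fg$. As it commutes with $N$, the operator $N_2$ is nilpotent as well.

Let $w:=\exp(e_\omega)\exp(-f_\omega)\exp(e_\omega)$. If $x$ is a primitive $(p,p)$-class on a $d$-dimensional component of $\wA^\gamma$, then $w(\omega^jx)$ is a positive multiple of $(-1)^j\omega^{d-2p-j}x$. On the other hand $(\omega^jx)^\dagger=(-1)^{p+j}\omega^j\overline x$. Since all the $d_\gamma$ are positive, the Hodge--Riemann relations show that $\chi(x,wy)$ is a positive definite Hermitian form on $\wH_0$. The operator $N_2$ commutes with $w$, so it is skew-Hermitian on $\wH_0$. Being nilpotent, it vanishes there.
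\end{proof}

\subsection{Points go to pure spinors}

\begin{prop}\label{prop:spinor}
{\rm (i)} The class $\ch(\kf_y)$ lies in the untwisted summand. It is a non-zero multiple of $s_L$, for a rational invariant Lagrangian $L$.

{\rm (ii)} If $s_L=\pt$, then for every $\eta\in H^2(\kx,\ko)$ there is $\eta'\in H^2(\ky,\ko)$ such that $(\eta-\eta')\cdot\id_\ke=0$ in $\Ext^2(\ke,\ke)$.
\end{prop}

\begin{proof}
(i) Let $M$ be the pull-back of a very ample line bundle on the coarse space $Y$ of $\ky$, and put $\Theta:=\Phi\circ(M\otimes-)\circ\Phi^{-1}$. Sending $P$ to $(\Phi\circ(P\otimes-)\circ\Phi^{-1})^H$ defines a ring homomorphism $K_0(\ky)\to{\rm End}(\wH)$. In $K_0(\ky)$ we have $(1-M^{-1})^{n+1}=0$, and $(1-M^{-1})^n$ is a non-empty sum of classes of ordinary points.

The operator attached to $\ko_y$ comes from an exterior product with second factor $\kf_y$, so its image lies in $\CC\ch(\kf_y)$. If $W$ is a twisted vector bundle, it sends $\ch(\Phi(W))$ to $\rk(W)\ch(\kf_y)$. This class is non-zero, because $\chi(\Phi(W),\kf_y)=\rk(W)$. Thus $\Theta^H$ is unipotent and $N:=\log\Theta^H$ satisfies
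\begin{equation}\label{eqn:N}
N^{n+1}=0,\qquad N^n(\wH_0)=\CC\ch(\kf_y)\neq0 .
\end{equation}

By Lemma \ref{lem:lie}, $N$ satisfies the hypotheses of Lemma \ref{lem:positive}. Complete $N_1$ to an $\mathfrak{sl}_2$-triple in the centralizer of $G$ and $J$ in $\mathfrak{so}(\Lambda)$, which is reductive. Let $\Lambda=\bigoplus\Lambda_k$ be the weight decomposition, and put
\[
\Lambda_+:=\bigoplus_{k>0}\Lambda_k,\qquad \ell:=\frac12\sum_{k>0}k\dim\Lambda_k .
\]
By \eqref{eqn:N}, the highest weight of $\wH_0$ is $n$, and its weight space is the line $\CC\ch(\kf_y)$. All the weights of the spinor modules of the spaces $\Lambda^\gamma$ are at most $\ell$, and a spinor of $\Lambda$ killed by $\Lambda_+$ has weight $\ell$. Now
\[
L:=\Lambda_++\big(H^1(A,\RR)\cap\Lambda_+^\perp\big)
\]
is an invariant Lagrangian, so $s_L$ is an element of $\wH_0$ of weight $\ell$. Therefore $\ell=n$ and $s_L$ spans $\CC\ch(\kf_y)$. As $\ch_1(\kf_y)$ is rational, so is $L$.

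(ii) Write $L=\Lambda_+\oplus L'$, with $L'$ Lagrangian in $\Lambda_0$. Since $G$ and $\exp(\RR J)$ generate a compact group, $L'$ has a Lagrangian complement $L''\subset\Lambda_0$ stable under both. If $\Lambda_0\neq0$, the spinor of $\Lambda_+\oplus L''$ spans a second line of weight $n$ in $\wH_0$, which is impossible. So $\Lambda_+=L$ has dimension $2n$, and $\ell=n$ forces $\Lambda=\Lambda_{-1}\oplus\Lambda_1$.

By assumption $L=H^1(A,\RR)$. Thus $N_1$ kills $H^{0,1}$ and maps $V$ onto it. It follows that $(\ad N_1)^3=0$ on $\fp$ and, by Lemma \ref{lem:HH}(ii),
\[
(\Theta_*-1)^2\fp=(\ad N_1)^2\fp=H^{0,2}(A)^G=H^2(\kx,\ko).
\]
Under $\HH^2(\kx,\alpha)\cong\HH^2(\ky,\beta)$, the map $\Theta_*$ becomes conjugation by $M$. Push the complex ${\bf R}\mathcal Hom(\ko_\Delta,\ko_\Delta)$ forward to $Y\times Y$. Its cohomology sheaves are supported on the diagonal, and the one in degree $0$ is $\ko_Y$ because the generic stabilizer is trivial. Since $M$ is locally trivial on $Y$, conjugation acts trivially on these sheaves. By the local-to-global spectral sequence, $(\Theta_*-1)^2$ maps $\HH^2(\ky,\beta)$ into the image of $H^2(\ky,\ko)$. This proves (ii).
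\end{proof}

\subsection{Partial duals}
The next statement is an equivariant form of the construction in \cite{Po}.

\begin{prop}\label{prop:dual}
Let $L$ be a rational invariant Lagrangian. There exist a flat orbifold $\kx'=[B/G]$, a class $\alpha'\in\Br(\kx')$ and a $G$-equivariant equivalence $\Psi:\Db(A,\alpha)\to\Db(B,\alpha')$ sending objects with Chern character in $\CC s_L$ to objects with Chern character in $\CC\,\pt$. Moreover $A$ and $B$ are isogenous, compatibly with the linear actions of $G$. In particular $\kx'$ has admissible holonomy.
\end{prop}

\begin{proof}
Let $Z$ and $\delta$ be as in \eqref{eqn:spinor}, and let $Z'$ be a $G$-stable complement of $Z$ up to isogeny. Replacing $\wA$ by a further Galois cover of $\gX$, we may assume that $\wA=Z\times Z'$ and that $\delta=c_1(P)$ for a line bundle $P$ on $Z$. Put $\wB:=\widehat Z\times Z'$. Let $\widetilde\Psi:\Db(\wA)\to\Db(\wB)$ be the tensor product with $P^{-1}$ followed by Mukai's transform \cite{Mu} along $Z$.

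Up to a common shift, $\widetilde\Psi$ sends the sheaves $(P\otimes P_a)\boxtimes\ko_{z'}$, with $(a,z')\in\wB$, to the skyscraper sheaves. In particular it sends $s_L$ to a multiple of $\pt$. These sheaves are permuted by $\Gamma$, because $\delta$ is invariant. So the action of $\Gamma$ transported to $\Db(\wB)$ preserves skyscrapers. It is therefore an action on $\coh(\wB)$ by automorphisms composed with tensor products by line bundles (\cite[Cor.~5.23]{Hu}). The subgroup $K$ acts on the variety $\wB$ by translations, and the linear action of $G$ is the natural one. An invariant polarization of $Z$ gives an isogeny $\wA\to\wB$ commuting with the linear actions.

Let $q:\wB\to B_0$ be the quotient by these translations, and let $K_0\subset K$ be the subgroup acting trivially on the variety $\wB$. Via $q_*$, the $K$-equivariant objects of $\coh(\wB)$ are the coherent modules over a crossed product algebra $\kb$ on $B_0$. \'Etale locally, $\kb$ is a matrix algebra over a twisted group algebra of $K_0$, hence a product of matrix algebras over $\ko$. Thus $\kb$ is an Azumaya algebra over its centre, which is finite \'etale over $B_0$.

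The factor of $\kb$ on which $\mu_r$ has weight one is derived equivalent to $(A,\alpha)$, so its centre is connected. It therefore defines an abelian variety $B$, an isogeny $B\to B_0$, a Brauer class $\alpha'$ on $B$ and an equivalence $\Psi:\Db(A,\alpha)\to\Db(B,\alpha')$. Push-forward along an isogeny and tensor product with a twisted vector bundle do not change the lowest degree of a Chern character. This gives the assertion on $s_L$.

Finally, $G=\Gamma/K$ acts on $\coh(B,\alpha')$, semilinearly over its action on $B_0$. This is an action on $B$ together with a descent of the gerbe to $[B/G]$, and $\Psi$ is equivariant by construction. The descended class lies in $\Br([B/G])$, since inducing a twisted vector bundle from $B$ gives one on $[B/G]$.
\end{proof}

\section{Equivalences preserving the class of a point}\label{sec:rigid}

Sections \ref{subsec:gerbe} and \ref{subsec:general} prove the following proposition, whose hypothesis is in force in both. Theorem \ref{thm:main} is deduced in Section \ref{subsec:proof}.

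\begin{prop}\label{prop:rigid}
If $\ch(\kf_y)$ is a multiple of $\pt$, then $(\kx,\alpha)\cong(\ky,\beta)$.
\end{prop}

\subsection{Deforming the kernel along a gerbe}\label{subsec:gerbe}
In this subsection $\ch(\ke)$ is the ordinary Chern character, with values in $H^*(\ky)\otimes H^*(A)^G$.

\begin{lem}\label{lem:semiregular}
There is $W\in\Db(\ky,\beta)$ with $\rk\Phi(W)\neq0$, and the semiregularity map of $\ke$ is injective.
\end{lem}

\begin{proof}
Let $U\subset H^{2*}(A,\CC)$ be the space of the classes $\int_\ky\lambda\cdot\ch(\ke)$, with $\lambda\in H^{2*}(\ky,\CC)$. It is stable under complex conjugation and contains $\pt$. Proposition \ref{prop:spinor}(ii) gives $(\eta-\eta')\ch(\ke)=0$. So $U$ is stable under multiplication by $H^{0,2}(A)^G$, hence by $H^{2,0}(A)^G$.

Choose a generically finite surjection $\pi:Y'\to\gY$ from a smooth projective variety, and let $W$ be the weight one part of ${\bf R}\pi_*\ko$. Then $\chi(\Phi(W),\kf_y)=\rk W\neq0$, so $\Phi(W)$ has non-zero rank. Its ordinary Chern character lies in $U$, by Grothendieck--Riemann--Roch on $Y'\times\wA$. Now apply Lemma \ref{lem:HH}(i), formula \eqref{eqn:sr} and Lemma \ref{lem:faithful}.
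\end{proof}

There are countably many abelian subvarieties of $A$. By (b) we can therefore fix $\sigma\in H^{2,0}(A)^G$ such that
\begin{equation}\label{eqn:generic}
\ker\sigma\text{ contains the tangent space of no non-zero abelian subvariety.}
\end{equation}
Apply Proposition \ref{prop:spinor}(ii) to $\eta=\overline\sigma$, and write $\eta'=\overline{\sigma'}$ with $\sigma'$ a holomorphic $2$-form on $\ky$. Then $\theta:=\overline\sigma-\overline{\sigma'}$ is a closed $(0,2)$-form on $\gY\times\gX$, and in cohomology
\begin{equation}\label{eqn:theta}
\theta\cdot\id_\ke=0,\qquad\theta\cdot\ch(\ke)=0 .
\end{equation}

\begin{lem}\label{lem:deform}
The complex $\ke$ extends to a formal perfect complex $\widehat\ke$ on $\gY\times\gX\times{\rm Spf}\,\CC[[t]]$, twisted by the gerbe $\exp(t\theta)$.
\end{lem}

\begin{proof}
Represent $\ke$ by a bounded complex of vector bundles with differential $d_\ke$, and put $D:=\overline\partial+d_\ke$. We look for $a=\sum_{k\geq1}t^ka_k$, with $a_k$ of total degree one in $\mathcal A^{0,*}(\mathcal End^*(\ke))$, such that
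\begin{equation}\label{eqn:MC}
(D+a)^2=t\theta\cdot\id .
\end{equation}
Locally $\theta=\overline\partial\varphi$, and then $D+a-t\varphi$ is a differential. These local complexes glue, over each $\CC[t]/t^k$, to the required twisted complexes. They are algebraic, since liftings and obstructions are governed by the groups $\Ext^*(\ke,\ke)$, to which GAGA applies.

By \eqref{eqn:theta} we can solve \eqref{eqn:MC} modulo $t^2$. Suppose that $k\geq1$ and
\[
(D+a)^2\equiv t\theta+t^{k+1}o\pmod{t^{k+2}} .
\]
The Bianchi identity shows that $o$ is $D$-closed. We can correct $a_{k+1}$ as soon as $[o]=0$ in $\Ext^2(\ke,\ke)$, so by Lemma \ref{lem:semiregular} it suffices to prove $\sr([o])=0$.

Work modulo $t^{k+2}$. Choose $(1,0)$-connections $\nabla$ on the terms of $\ke$, and consider the superconnection $\mathbb A:=D+a+\nabla$. Then
\[
R:=\mathbb A^2-t\theta=t^{k+1}o+[D+a,\nabla]+\nabla^2 .
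\]
The supertrace $\tr\exp(\mathbb A^2)$ is a closed form whose class $c$ does not depend on $a$. Up to a non-zero constant in each degree, $c$ is $\ch(\ke)$. By \eqref{eqn:theta}, the class of $\tr\exp(R)$ is $e^{-t\theta}c=c$. Hence the coefficient $v$ of $t^{k+1}$ in $\tr\exp(R)$ is $d$-exact.

Give $\mathcal A^{p,q}(\mathcal End^j(\ke))$ the weight $q+j-p$. The three summands of $R$ have weights $2$, $0$ and $-2$. So the part of $v$ of degree $2p+2$ lies in the step $F^p$ of the Hodge filtration, and its $(p,p+2)$-component is $\tr(o\,[D,\nabla]^p)/p!$. Since $v$ is exact and the Hodge--de Rham spectral sequence degenerates, this component vanishes in $H^{p+2}(\Omega^p)$. But $[D,\nabla]$ represents a non-zero multiple of $\at(\ke)$. Therefore $\sr([o])=0$.
\end{proof}

\subsection{The general fibre}\label{subsec:general}
Over an affine \'etale chart ${\rm Spec}\,R$ the gerbe $\exp(t\theta)$ is trivial, and $\widehat\ke$ is a perfect complex of $R[[t]]$-modules. Let $\widehat\kg^i$ be the quotient of its $i$-th cohomology sheaf by the $t$-torsion, and put $\kg^i:=\widehat\kg^i/t\widehat\kg^i$. These are $(\beta^{-1}\boxtimes\alpha)$-twisted coherent sheaves on $\ky\times\kx$. For a coherent $t$-torsion sheaf, the kernel and the cokernel of $t$ have the same class in $K$-theory. Hence
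\begin{equation}\label{eqn:class}
[\ke]=\sum_i(-1)^i[\kg^i].
\end{equation}
Let $S\subset\ky\times\kx$ be the union of the supports of the $\kg^i$.

\begin{lem}\label{lem:isotropic}
Let $C$ be an irreducible component of $S$. Then $\sigma=\sigma'$ on the smooth locus of $C$. If this form has generically the same rank as $\sigma$ has on $A$, then $C\to\ky$ is generically finite onto its image, and the general point of $C$ lies over an ordinary point of $\kx$.
\end{lem}

\begin{proof}
Filter each $\widehat\kg^i$ by the codimension of the support. The graded pieces are pure and have no $t$-torsion. By Krull's principal ideal theorem, their reductions modulo $t$ have equidimensional support. So $C$ is a component of the support of such a reduction $\kg$, of pure dimension $d$, say. We may assume $d\geq2$ for the first assertion.

The sheaf $\kg$ has a flat first order deformation twisted by $\exp(t\theta)$. The obstruction to such a deformation is $\theta\cdot\id_\kg$, which therefore vanishes. Applying $\sr$ we get $\theta\cdot\ch(\kg)=0$. The leading term of $\ch(\kg)$ is a positive combination $\sum m_j[C_j]$ of the components of the support. If $\omega'$ is the pull-back of a Fubini--Study form from the coarse space, then
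\[
\sum_jm_j\int_{C_j}\overline\theta\wedge\theta\wedge\omega'^{\,d-2}=0 .
\]
Each integrand is non-negative, and it vanishes identically only if the holomorphic form $\overline\theta=\sigma-\sigma'$ vanishes on $C_j$. This proves the first assertion.

For the second, lift $C$ to $\ky\times A$ and let $T'\subset T$ be the image of its tangent space at a general point. By hypothesis $\sigma|_{T'}$ has the rank of $\sigma$, so its radical is contained in $\ker\sigma$. A vector tangent to a fibre of $C\to\ky$ lies in this radical, because $\sigma=\sigma'$ on $C$. If the general fibre had positive dimension, $A$ would contain a curve tangent to $\ker\sigma$. The abelian subvariety generated by differences of its points would contradict \eqref{eqn:generic}. Finally, for $g\neq1$ the splitting $T=T^g\oplus(g-1)T$ is $\sigma$-orthogonal, and $\sigma$ is non-zero on the second summand by \eqref{eqn:generic}. So $T'\not\subset T^g$, and $C$ does not map into $A^g$.
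\end{proof}

\begin{lem}\label{lem:birational}
There is a birational map $f:\kx\dashrightarrow\ky$ such that $f^*\beta=\alpha$ on a dense open subset.
\end{lem}

\begin{proof}
By \eqref{eqn:class} and the first part of Lemma \ref{lem:semiregular}, $S$ dominates $\kx$. Lemma \ref{lem:isotropic} applies to every component dominating $\kx$. Such a component therefore has dimension $n$, and is dominant and generically finite over both factors. So for a general $x\in\kx$ the fibre $S_x$ is a non-empty finite set of ordinary points of $\ky$, and the $\kg^i$ are flat over $\kx$ near $x$. Let $\ell_i$ be the length of the fibre of $\kg^i$ over $x$. We claim that
\begin{equation}\label{eqn:length}
\sum_i\ell_i=1 .
\end{equation}

Let $\ke_x$ and $\widehat\ke_x$ be the derived fibres over $x$. Choose an affine \'etale chart ${\rm Spec}\,R\to\ky$ trivializing the gerbes, with exactly one point over each point of $S_x$. Let $P$ be the perfect complex over $R((t))$ obtained from $\widehat\ke_x$ by inverting $t$. By flatness, $t$ and local coordinates at $x$ form a regular sequence on $\widehat\kg^i$. Hence $H^i(P)$ has dimension $\ell_i$ over $\CC((t))$. Away from $S_x$, the local Ext sheaves of $\widehat\ke_x$ with itself are killed by a power of $t$. The local-to-global spectral sequence thus gives
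\[
\Ext^*(\widehat\ke_x,\widehat\ke_x)[t^{-1}]\cong\Ext^*_{R((t))}(P,P).
\]
Now ${\bf R}{\rm Hom}(\widehat\ke_x,\widehat\ke_x)$ is a perfect complex over $\CC[[t]]$, whose reduction is ${\bf R}{\rm Hom}(\ke_x,\ke_x)$. The transposed kernel also defines an equivalence, so $\Ext^*(\ke_x,\ke_x)\cong\bigwedge^*\CC^n$. By semicontinuity, $P$ has no negative self-extensions, and its endomorphisms have dimension at most one over $\CC((t))$.

A complex with cohomology of finite length splits according to its support, so $P$ is supported at a single maximal ideal. There is then a non-zero map from its top to its bottom cohomology module. As there are no negative extensions, $P$ is a shifted module. A module of finite length with only scalar endomorphisms is a residue field, necessarily equal to $\CC((t))$. This proves \eqref{eqn:length}.

Consequently, over a dense open subset of $\kx$, one of the $\kg^i$ is a twisted line bundle on the graph of a dominant morphism $f$. So $f^*\beta=\alpha$ there, and $f^*\sigma'=\sigma$. In particular $\sigma'$ has generically the same rank as $\sigma$. Lemma \ref{lem:isotropic} now applies also to every component of $S$ dominating $\ky$. Thus, for a general $y\in\ky$, the fibre $S_y$ is a finite set of ordinary points of $\kx$. Repeating the proof of \eqref{eqn:length} with $\kf_y$ in place of $\ke_x$, we see that $f$ has degree one.
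\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $X$ and $Y$ be the coarse spaces, and let $p:X'\to X$ and $q:X'\to Y$ be a smooth resolution of $f$. By (a) and (c), every $g\neq1$ has age $\frac12\rk(g-1)>1$. So $X$ is terminal, by the Reid--Tai criterion. Hence $K_{X'}\sim_\QQ E$, where $E$ is an effective divisor containing all the $p$-exceptional divisors. Since $\omega_\ky$ is torsion, $K_Y+\Delta\sim_\QQ0$, where $\Delta\geq0$ is the branch divisor of $\ky\to Y$. Thus $q_*E+\Delta\sim_\QQ0$. It follows that $\Delta=0$ and that every $p$-exceptional divisor is $q$-exceptional.

Let $H$ be an ample divisor on $Y$ and put $H_X:=p_*q^*H$. Its pull-back to $A$ is big, hence ample, so $H_X$ is ample. The divisor $F:=p^*H_X-q^*H$ is exceptional for both maps. Moreover $-F$ is $p$-nef and $F$ is $q$-nef. By the negativity lemma (\cite[Lemma 3.39]{KM}), $F=0$. So $p$ and $q$ contract the same curves, and $f$ is an isomorphism $X\cong Y$.

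Neither $\kx$ nor $\ky$ has stabilizers in codimension one. Both are therefore the canonical smooth stack of $X$ (\cite[Thm.~4.6]{FMN}), and $f$ lifts to an isomorphism $\kx\cong\ky$. An $(\alpha\cdot f^*\beta^{-1})$-twisted line bundle on a dense open subset extends to a reflexive twisted sheaf of rank one on $\kx$. Such a sheaf is invertible, so $f^*\beta=\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
That (ii) implies (i) was recalled in Section \ref{subsec:twisted}. Conversely, let $\Phi:\Db(\ky,\beta)\to\Db(\kx,\alpha)$ be an equivalence and let $L$ be the Lagrangian of Proposition \ref{prop:spinor}(i). Proposition \ref{prop:dual} gives a twisted flat orbifold $(\kx'=[B/G],\alpha')$ with admissible holonomy and a $G$-equivariant equivalence $\Psi$. Compose $\Phi$ with the induced equivalence $\Db(\kx,\alpha)\to\Db(\kx',\alpha')$. The Chern character of the image of $\ko_y$ has untwisted component in $\CC\,\pt$. Its other components vanish, by Proposition \ref{prop:spinor}(i) applied to $\kx'$. Proposition \ref{prop:rigid} then yields $(\ky,\beta)\cong(\kx',\alpha')$. This proves (ii), and the last assertion is part of Proposition \ref{prop:dual}.\qed

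\begin{remark}
(i) Some condition on the holonomy is needed. The Kummer stack of an abelian surface satisfies (a) and (b), and it is derived equivalent to a K3 surface. If $E$ is the Fermat elliptic curve, then $[E^3/\mu_3]$ satisfies (c), and it is derived equivalent to its crepant resolution (\cite{BKR}). We do not know whether the theorem holds for all $[A/G]$ with $A/G$ terminal and $G$ acting freely in codimension one. For instance, flat Calabi--Yau threefolds are not covered.

(ii) The theorem classifies partners. It does not assert that the given equivalence lifts to the abelian varieties, and so it does not compute the group of autoequivalences.
\end{remark}

\subsection{Geometric applications}\label{subsec:appl}
We start with the consequences that hold for every admissible group.

\begin{cor}
Let $\kx=[A/G]$ have admissible holonomy.
\begin{itemize}
\item[(i)] Up to isomorphism, there are finitely many orbifolds $\ky$ with $\Db(\ky)\cong\Db(\kx)$. For each of them $H^*(\ky,\QQ)\cong H^*(\kx,\QQ)$ as graded algebras with Hodge structure.
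\item[(ii)] If $G$ does not act freely, then $\Db(\kx)$ is not the twisted derived category of a smooth projective variety.
\end{itemize}
\end{cor}

\begin{proof}
(i) We have $\ky=[B/G]$, where $B$ is one of the finitely many Fourier--Mukai partners of $A$ (\cite{Or}). The arithmetic group ${\rm Aut}(B,0)$ has finitely many conjugacy classes of finite subgroups. The actions with a given linear part are classified by the finite group $H^1(G,B)$. The last claim follows from the isogeny in Theorem \ref{thm:main}.

(ii) An equivariant equivalence preserves the Ext groups between the kernel of the identity and that of $g\in G$. On $A$ they are non-zero if $g$ has a fixed point, since the lowest local Ext sheaf is the structure sheaf of $A^g$. On $B$ they vanish if $g$ has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kummer}]
All the stacks attached to $A$ in the statement have admissible holonomy. A flat orbifold determines its covering abelian variety, which corresponds to the subgroup of translations in its fundamental group. It also determines the action, up to an automorphism of $G$. This gives (i). In (ii) and (iii) this automorphism of $\Sm$ preserves the holonomy. It therefore preserves the transpositions, and is inner. So Theorem \ref{thm:main} gives an equivalence which is equivariant for the standard actions. By \cite{Or} it induces an equivariant isometric isomorphism.

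In (ii) we restrict this isomorphism $(A\times\widehat A)^m\to(B\times\widehat B)^m$ to the fixed loci, and get an element of $\U(A,B)$. The converse follows from (A), applied to the $m$-th exterior power of a kernel.

In (iii) write $N_m(A)=A\otimes Q$, where $Q$ is the root lattice of $\Sm$. Its dual is $\widehat A\otimes Q^\vee$. Let $\phi:Q\to Q^\vee$ be the natural inclusion. For $m\geq3$, the equivariant endomorphisms of $Q$ and of $Q^\vee$ are the integers. The equivariant maps $Q\to Q^\vee$ and $Q^\vee\to Q$ are the integer multiples of $\phi$ and of $m\phi^{-1}$, respectively (\cite[Sect.~1]{Ma}). So our isomorphism has the form
\[
\begin{pmatrix}x\otimes1&y\otimes m\phi^{-1}\\ z\otimes\phi&w\otimes1\end{pmatrix}.
\]
If we identify $Q^\vee\otimes\QQ$ with $Q\otimes\QQ$ by $\phi$, it becomes $f\otimes1$, where $f=\left(\begin{smallmatrix}x&my\\ z&w\end{smallmatrix}\right)$. Then $f$ is an isometry between unimodular lattices of the same rank, and so $f\in\U(A,B)$.

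For the converse we follow the method used for surfaces in \cite{Ya}. The hypothesis on $f$ says that it maps $\widehat A[m]$ onto $\widehat B[m]$. By \cite{Or}, $f$ is induced by an equivalence whose kernel is a simple sheaf $\kp$. This sheaf is invariant under tensor product with $P_a^{-1}\boxtimes P_{f(a)}$, for $a\in\widehat A[m]$. The obstruction to linearizing it lies in $H^2(\widehat A[m],\CC^*)$, which is killed by $m$. So $\kp^{\boxtimes m}$ is linearized for the diagonal action of $\widehat A[m]$, compatibly with the permutations.

Taking $\widehat A[m]$-equivariant objects replaces $A^m$ by its \'etale cover $N_m(A)\times A$. We thus get an $\Sm$-equivariant equivalence
\[
\Db(N_m(A)\times A)\cong\Db(N_m(B)\times B).
\]
The associated isometry is block diagonal, because $Q\otimes\QQ$ has no invariants. By \cite{Or} the kernel is then an exterior product $\kp_1\boxtimes\kp_2$ of kernels of equivalences. As $\kp_2$ is simple and $\Sm$ acts trivially on $A\times B$, the linearization comes from one of $\kp_1$. We conclude by (A).
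\end{proof}

\begin{remark}
In (iii) the component $\widehat A\to\widehat B$ of $f$ is injective on $\widehat A[m]$, so it is an isogeny of degree prime to $m$. Hence $\kk_m(A)$ and $\kk_m(\widehat A)$ can be derived equivalent only if there is such an isogeny between $A$ and $\widehat A$. This answers, in dimension at least three, the analogue of the question in the introduction of \cite{Ma}. For example, let ${\rm End}(A)=\ZZ$ and let $A$ have a polarization of type $(1,\ldots,1,m)$, with $m\geq3$. Then $\Db(A)\cong\Db(\widehat A)$, but $\Db(\kk_m(A))\not\cong\Db(\kk_m(\widehat A))$.
\end{remark}

\end{document}
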